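# Fluctuating local field method with a reaction field: error bounds for the disordered Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We combine the Fluctuating Local Field (FLF) method with a self-consistent Onsager reaction field and prove error bounds for the resulting scheme. A convex program selects the fluctuating modes, and the self-consistency equations have exactly one solution. For arbitrary couplings of order $1/N$, a fixed number of modes gives the total free energy of $N$ spins with error $O(1/N)$. It also gives the leading eigenvalues of the susceptibility with relative error $O(N^{-1/2})$, including at critical points. For Gaussian or rotationally invariant random couplings above their mean-field instability temperature, with any added interaction of bounded Frobenius norm, a fixed number of modes gives the total free energy with error $O(1)$. All these bounds hold for all external fields at once. On the same Gaussian couplings, the variational FLF scheme has an error proportional to $N$ unless the number of modes is also proportional to $N$.

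## I. Introduction

Mean-field theory misses two kinds of fluctuations. A few collective modes may fluctuate strongly and nonlinearly, as the order parameter of a finite system does near a transition. The remaining modes fluctuate weakly, but there are many of them. Since the work of Onsager [1], their joint effect has been described by a reaction field.

For disordered magnets this description leads to the Thouless–Anderson–Palmer (TAP) equations [2,3]. Opper and Winther adapted them to a given coupling matrix [4], and formal corrections to their adaptive TAP functional are known [5]. The Fluctuating Local Field (FLF) method of Rubtsov [6], later supplemented by perturbation series [7], treats the strong modes by integrating over auxiliary classical fields. Kuznetsova, Astretsov and Rubtsov [8] extended it to arbitrary Ising couplings by choosing the modes variationally. They found numerically that two modes describe disordered clusters of 16 to 18 spins, but not one of 32 spins. The required number of modes and the size of the error were left open.

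Rigorous results cover parts of this problem. For a dimensionless coupling matrix $M$, the mean-field error in $\ln Z$ is $O(\sqrt N\|M\|_F)$ [9]. Koehler, Lee and Risteski [10], whose construction is the closest to ours, decouple the outlying eigenvalues and treat the rest by Monte Carlo. They reach arbitrary accuracy when the rest lies in a window of length one, which for the Sherrington–Kirkpatrick (SK) model means $\beta<1/4$. Rapid mixing for that model in any field is now known for $\beta<1/2$ and slightly beyond [11]. For rotationally invariant couplings, the free energy per spin at $N\to\infty$ is known at high temperature [12], and a formula for all temperatures has been announced [13].

Finer results exist for the SK model up to $\beta=1$. They include TAP approximations of the covariance [14] and deterministic algorithms for $Z$ [15], and they concern zero, weak or suitably random fields. The FLF integral needs a different estimate, one that holds for a given matrix and for every field, because the fluctuating field can be large and depends on the disorder. We are not aware of an earlier estimate of this kind for the adaptive TAP functional.

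In this paper we prove such an estimate and use it to control an FLF scheme with a reaction field. The decoupling and the functional are taken from Refs. [6,10] and [4]. The new results are the concavity of the functional up to a sharp threshold, the error bounds, a convex rule for finding the modes, and a lower bound on the error of the scheme of Ref. [8]. All results are analytical.

## II. Model and method

The system consists of $N$ spins $s_i=\pm1$ with energy $E=-\sum_{ij}J_{ij}s_is_j-\sum_ih_is_i$, where $J$ is symmetric with zero diagonal. With $M=2J/T$ and $y=h/T$, the partition function is
$$Z(M,y)=\sum_s e^{\frac12s^TMs+y\cdot s}.$$
We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. A superscript $\circ$ erases the diagonal of a matrix, $\hat v$ is the diagonal matrix built from a vector $v$, and $\odot$ is the entrywise product. The sign $\preceq$ compares quadratic forms, and a scalar added to a matrix stands for a multiple of the identity.

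Let the columns of an $N\times k$ matrix $F$ be the fluctuating modes. The Hubbard–Stratonovich transformation gives
$$Z(M,y)=e^{-\|F\|_F^2/2}\int d\gamma(x)\,Z(A,y+Fx),\qquad A=(M-FF^T)^\circ, \tag{1}$$
where $\gamma$ is the standard Gaussian measure on $\mathbb R^k$. The auxiliary problem of Ref. [8] omits the residual coupling $A$. We keep it through the adaptive TAP functional [4],
$$\Gamma(m)=\tfrac12m^TAm+\sum_iH(m_i)+\tfrac12\max_G\Big[\operatorname{tr}AG+\ln\det G-\sum_i\ln v_i\Big]. \tag{2}$$
Here $m\in(-1,1)^N$, $v_i=1-m_i^2$, and $H(m_i)$ is the entropy of a spin with mean $m_i$. The maximum runs over positive definite $G$ with $G_{ii}=v_i$. Our approximation is
$$\tilde Z=e^{-\|F\|_F^2/2}\int d\gamma(x)\,e^{\Phi(A,y+Fx)},\qquad \Phi(A,y)=\max_m\,[y\cdot m+\Gamma(m)]. \tag{3}$$

The bracket in (2) is strictly concave in $G$ and tends to $-\infty$ at the boundary of its bounded domain. Its maximizer is therefore unique and smooth in $(m,A)$. Stationarity in $G$ and in $m$ gives the self-consistency conditions
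$$G=(\hat d-A)^{-1},\qquad d_i=\frac1{v_i}+u_i,\qquad G_{ii}=v_i, \tag{4}$$
$$\operatorname{artanh}m_i=y_i+(Am)_i-u_im_i. \tag{5}$$
Equation (4) determines the reaction coefficients $u_i$ as functions of $m$. The following statement shows that these conditions have no spurious solutions.

**Theorem 1.** *Let $A$ have zero diagonal and $A\preceq b$, with $0<b<1$. Then for every $m$ we have $0\le u_i\le b$ and*
$$-\nabla^2\Gamma\succeq\frac{1-b}{2-b}\,G^{-1}\succeq\frac{(1-b)^2}{2-b}. \tag{6}$$
*For every $y$, Eqs. (4) and (5) have exactly one solution with $G\succ0$.*

To prove this, put $e_i=d_i-b$, so that $G^{-1}\succeq\hat e$. The quadratic form $G^{-1}$ takes the value $v_i$ on the $i$-th column of $G$. On the same column with its $i$-th entry erased, it takes the value $v_i-2v_i+v_i^2d_i=v_i^2u_i$. Hence $u_i\ge0$ and $e_i\ge1-b$. Applying $G^{-1}\succeq\hat e$ to these two vectors, and using $v_i-e_iv_i^2=v_i^2(b-u_i)$, we get
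$$\sum_{j\ne i}e_jG_{ij}^2\le v_i^2\min(u_i,\,b-u_i). \tag{7}$$
In particular $u_i\le b$.

At fixed $A$, Eq. (4) gives $\delta v=-(G\odot G)\delta d$. Thus $\delta u=Y\delta v$, where $Y=\hat v^{-2}-(G\odot G)^{-1}$. Differentiating $\nabla\Gamma=Am-\operatorname{artanh}m-\hat um$ then yields
$$-\nabla^2\Gamma=G^{-1}-K,\qquad K=2\hat mY\hat m. \tag{8}$$
Define $Q_{ij}=G_{ij}^2/(v_iv_j)^2$ for $i\ne j$, and $Q_{ii}=0$. Since $G\odot G=\hat v^2+\hat v^2Q\hat v^2$ is positive definite, the resolvent identity gives
$$Y=Q-Q\hat v^2(G\odot G)^{-1}\hat v^2Q\preceq Q. \tag{9}$$

For any vector $\xi$, set $w_i=m_i\xi_i/v_i^2$ and use $2w_iw_j\le w_i^2e_j/e_i+w_j^2e_i/e_j$. With (7) and $a_i=b-u_i$, this gives
$$\xi^TK\xi\le2\sum_{i\ne j}G_{ij}^2w_iw_j\le\sum_i\theta_ie_i\xi_i^2,\qquad \theta_i=\frac{2m_i^2\min(a_i,b-a_i)}{(v_ie_i)^2}.$$
Now $v_ie_i=(1-a_i)+m_i^2a_i$, so $(v_ie_i)^2\ge4a_i(1-a_i)m_i^2$. If $a_i=0$ then $\theta_i=0$. Otherwise
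$$\theta_i\le\frac{\min(a_i,b-a_i)}{2a_i(1-a_i)}\le\frac1{2-b},$$
because the middle expression increases up to $a_i=b/2$ and decreases afterwards. Thus $K\preceq G^{-1}/(2-b)$, which proves (6). Since $u$ is bounded and $\operatorname{artanh}$ diverges at $\pm1$, the maximum in (3) is interior. By (6) it is the only stationary point. ∎

The threshold $b=1$ cannot be raised. Take $A_{ij}=b/N$ for $i\ne j$, with $b>1$, and put $r=1-1/b$. Permutation symmetry gives $\Gamma(0)/N\to\ln2+\frac12[br+\ln(1-r)]$. At $m_i=\sqrt r$, the choice $G=\hat v$ already gives the larger limit $\frac12br+H(\sqrt r)$. So the even function $\Gamma$ is not concave for large $N$.

By Theorem 1, $\Phi$ is smooth, and
$$\nabla_y\Phi=m,\qquad X:=\nabla_y^2\Phi=(G^{-1}-K)^{-1},\qquad \delta_A\Phi=\tfrac12\operatorname{tr}[\delta A\,(G+mm^T)]. \tag{10}$$

It remains to choose $F$ so that $A\preceq b$, without knowing the instability channels in advance. Fix $0<\eta<1/3$ and solve the semidefinite program
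$$\operatorname{tr}\Theta=\min,\qquad \Theta\succeq0,\qquad (M-\Theta)^\circ\preceq1-2\eta. \tag{11}$$
Let $FF^T$ be the part of $\Theta$ with eigenvalues above $\eta$. The discarded part lies between $0$ and $\eta$, so $A\preceq b=1-\eta$.

This rule needs few modes whenever $M$ is close to a stable matrix. Suppose $M=A_0+\Delta_0$ with $A_0\preceq1-3\eta$, both terms having zero diagonal. Then
$$\operatorname{tr}\Theta\le\frac{\|\Delta_0\|_F^2}{4\eta},\qquad k\le\frac{\|\Delta_0\|_F^2}{4\eta^2}. \tag{12}$$
Indeed, $\Theta=M+\|M\|+1$ is strictly feasible. By duality, the minimum in (11) equals the maximum of $\operatorname{tr}WM-(1-2\eta)\operatorname{tr}W$ over $W\succeq0$ with $W^\circ\preceq1$. For such $W$ we have $\|W^\circ\|_F^2=\operatorname{tr}W^\circ W\le\operatorname{tr}W$. The dual objective is thus at most $\|\Delta_0\|_F\sqrt{\operatorname{tr}W}-\eta\operatorname{tr}W$, and (12) follows.

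## III. Results

We first bound the error for a given matrix $A$. We then evaluate the bound for weak long-range couplings and for random couplings, and finally compare with the variational scheme.

The susceptibility $\chi_{ij}=T\,\partial\langle s_i\rangle/\partial h_j$ is the covariance matrix of the spins. We approximate it by
$$\tilde\chi=\overline{G+mm^T}-\overline m\,\overline m^{\,T}, \tag{13}$$
where $G$ and $m$ are evaluated in the field $y+Fx$, and the bar averages over $x$ with the weight in (3). The ordered eigenvalues of $\chi$ and $\tilde\chi$ are denoted by $\Lambda_a$ and $\tilde\Lambda_a$.

Let $-L\preceq A\preceq b<1$ and $B=A+L\succeq0$. For a diagonal matrix $P$ with entries in $[0,1/(1+L)]$ we have $\|PB\|\le q:=(L+b)/(L+1)<1$. Define the screened couplings
$$S=\sum_{n\ge0}B(PB)^n,\qquad S'=S+SPS=\sum_{n\ge0}(n+1)B(PB)^n,$$
and the error parameter
$$\varepsilon(A)=\max_{P,\ z\in[-1,1]^N}\Big\{\sum_{i\ne j}\big(S_{ij}^4+S_{ij}'^{\,4}\big)+\Big|\sum_{i\ne j}z_iz_jS_{ij}^2S'_{ij}\Big|\Big\}. \tag{14}$$
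It does not depend on the field and has no term of second order in $A$. Below, $C$ and $c$ are positive constants that may change from line to line. They depend only on $b$, $L$ and the other fixed parameters named in each theorem, never on $N$ or $y$.

**Theorem 2.** *Let $A$ have zero diagonal and $1-L\preceq A\preceq b<1$. Put $\varepsilon=\varepsilon(A)$ and $\varepsilon'=\sqrt\varepsilon+\varepsilon$. Let $\mu$ and $\Sigma$ be the exact mean and covariance of the model $(A,y)$. Then for every $y$,*
$$|\ln Z(A,y)-\Phi(A,y)|\le C\varepsilon,\qquad |\mu-m|^2\le C\varepsilon,\qquad \|\Sigma-G\|_F\le C\varepsilon'. \tag{15}$$
*For every $M$ and $F$ related to $A$ by (1), every $y$ and every $a$,*
$$|\ln Z(M,y)-\ln\tilde Z|\le C\varepsilon,\qquad \Big|\ln\frac{1+\Lambda_a}{1+\tilde\Lambda_a}\Big|\le C\varepsilon'. \tag{16}$$

The proof uses the flow equation obeyed by $\ln Z$ as the coupling is switched on, familiar from the Polchinski and Hamilton–Jacobi approaches [16]. We show that $\Phi$ nearly solves the same equation.

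For $0\le t\le1$, let $R(t,y)=\ln Z(tA,y)-\Phi(tA,y)$, with all quantities now taken at coupling $tA$. Then $R(0,y)=0$, $\nabla R=\mu-m$ and $\nabla^2R=\Sigma-X$. Both $\Sigma+\mu\mu^T$ and $G+mm^T$ have trace $N$, so $A$ may be replaced by $B$ in $\partial_tR$. By (10),
$$\partial_tR=\tfrac12\operatorname{tr}B\nabla^2R+\tfrac12(\mu+m)^TB\nabla R+\rho,\qquad \rho=\tfrac12\operatorname{tr}B(X-G). \tag{17}$$

At fixed $N$, both $R$ and the drift are bounded, and $B\succeq0$. The maximum principle therefore gives $|R|\le\sup|\rho|$. Explicitly, for any $\alpha>0$ and all small enough $\alpha'>0$, the function $\pm R-(\sup|\rho|+\alpha)t-\alpha'\sqrt{1+|y|^2}$ attains its maximum, and (17) excludes a maximum at $t>0$.

To estimate $\rho$, put $\pi_i=1/(d_i+tL)$. Since $d_i\ge1/v_i\ge1$, we have $\pi_i\le v_i$, and $P=t\hat\pi$ is allowed in (14). Expanding $G=(\hat\pi^{-1}-tB)^{-1}$ gives
$$G=\hat\pi+t\hat\pi S\hat\pi,\qquad GBG=\hat\pi S'\hat\pi. \tag{18}$$
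Thus $0\le Q_{ij}\le S_{ij}^2$. It follows that $\|Q\|_F^2\le\varepsilon$ and, by taking row sums, $\|Q\|\le\|S\|^2\le C$.

Next, $G^{-1}\preceq(2+L)\hat v^{-1}$, so the Schur product theorem gives $G\odot G\succeq\hat v^2/(2+L)$. By (9),
$$0\preceq Q-Y\preceq(2+L)Q^2,\qquad \|Y\|\le C,\qquad \|K\|_F^2\le C\varepsilon. \tag{19}$$
Now write $X-G=GKG+GKXKG$. By (6), $\|G\|$ and $\|X\|$ are at most $C$, so the second term contributes at most $C\varepsilon$ to $\rho$. Replacing $Y$ by $Q$ in the first term costs at most $C\operatorname{tr}Q^2\le C\varepsilon$. By (18), what remains is
$$\operatorname{tr}(GBG\,\hat mQ\hat m)=t^2\sum_{i\ne j}z_iz_jS_{ij}^2S'_{ij},\qquad z_i=\frac{m_i\pi_i^3}{v_i^2}\in[-1,1].$$
Hence $|\rho|\le C\varepsilon$, and the first bound in (15) is proved. This part used only $-L\preceq A\preceq b$.

We now set $t=1$. For any vector $g$, convexity of $\ln Z$ and the bound just proved give
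$$g\cdot\mu\le\ln Z(A,y+g)-\ln Z(A,y)\le g\cdot m+C|g|^2+C\varepsilon.$$
Choosing $g=(\mu-m)/2C$ yields the second bound in (15).

For the covariance we perturb the coupling by a symmetric matrix $\Delta$ with zero diagonal and $\|\Delta\|_F=\delta$. Suppose that $A$ and $A+\Delta$ both lie between $-L$ and $(1+b)/2$. Then $S$ changes by $(1-(B+\Delta)P)^{-1}\Delta(1-PB)^{-1}$, so $S$ and $S'$ change by at most $C\delta$ in Frobenius norm. The quartic sums in (14) become at most $C(\varepsilon+\delta^4)$. By Hölder's inequality, the cubic sum changes by at most $C\delta(\varepsilon^{1/4}+\delta)^2$. Therefore
$$\varepsilon(A+\Delta)\le C\,[\varepsilon(A)+\delta^2+\delta^4]. \tag{20}$$

Take $\delta\le(1-b)/2$. Let $m_\theta,G_\theta$ solve (4) and (5) along the path $A_\theta=A+\theta\Delta$, $y_\theta=y-\theta\Delta m$, $0\le\theta\le1$, where $m=m_0$ is held fixed. A dot denotes $d/d\theta$. Note that $\|\hat v^{-1}G_\theta\|\le\|\hat dG_\theta\|=\|1+A_\theta G_\theta\|\le C$. The vector $\xi$ of diagonal entries of $\hat v^{-1}G_\theta\Delta G_\theta\hat v^{-1}$ thus has $|\xi|\le C\delta$. Differentiating (4) and (5) gives
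$$\dot u=(1-Y\hat v^2)\xi+Y\dot v,\qquad X^{-1}\dot m_\theta=\Delta(m_\theta-m)-\hat m_\theta(1-Y\hat v^2)\xi.$$
By Grönwall's inequality, $|m_\theta-m|$ and $|\dot m_\theta|$ are at most $C\delta$. So are the norms of $\dot v$, $\dot u$ and $\hat v^2\dot d=\hat v^2\dot u-\dot v$. Hence $\dot G_\theta=G_\theta(\Delta-\operatorname{diag}\dot d)G_\theta$ has Frobenius norm at most $C\delta$. From (10),
$$\frac d{d\theta}\Phi(A_\theta,y_\theta)+\tfrac12m^T\Delta m=\tfrac12\operatorname{tr}\Delta G_\theta+\tfrac12(m_\theta-m)^T\Delta(m_\theta-m)\le\tfrac12\operatorname{tr}\Delta G+C\delta^2.$$

For the exact model, Jensen's inequality gives
$$\ln\frac{Z(A_1,y_1)}{Z(A,y)}+\tfrac12m^T\Delta m=\ln\big\langle e^{\frac12(s-m)^T\Delta(s-m)}\big\rangle\ge\tfrac12\operatorname{tr}\Delta\Sigma-C\varepsilon.$$
We compare the last two displays using (20) and the first bound in (15) at both ends of the path. The result is $\operatorname{tr}\Delta(\Sigma-G)\le C(\varepsilon+\delta^2)$. Choose $\Delta$ proportional to $(\Sigma-G)^\circ$, with $\delta=\min(\sqrt\varepsilon,(1-b)/2)$. This gives $\|(\Sigma-G)^\circ\|_F\le C\varepsilon'$. (If $\varepsilon=0$, then $A=0$ and there is nothing to prove.) On the diagonal, $|\Sigma_{ii}-G_{ii}|\le2|\mu_i-m_i|$, and (15) is complete.

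Since (15) holds in every field, the integrands of (1) and (3) agree within a factor $e^{\pm C\varepsilon}$. This proves the first bound in (16). It also shows that the exact and approximate distributions of $x$ agree pointwise within such a factor.

For a unit vector $g$, the number $g^T\chi g$ is the mean of $g^T\Sigma g$ plus the variance of $g\cdot\mu$, both taken over the exact distribution of $x$. A variance is a minimal mean square deviation, so changing the distribution of $x$ changes each term by a factor of at most $e^{C\varepsilon}$. Replacing $\Sigma$ by $G$ changes the mean by at most $C\varepsilon'$. Replacing $\mu$ by $m$ changes the standard deviation by at most $C\sqrt\varepsilon$. Altogether,
$$e^{-C\varepsilon'}(1+\tilde\chi)\preceq1+\chi\preceq e^{C\varepsilon'}(1+\tilde\chi),$$
and the min–max principle gives the second bound in (16). ∎

Our first application is to systems in which every bond is weak. Signs and geometry are arbitrary, and the modes can be read off directly from the spectrum.

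**Theorem 3.** *Let $\|M\|\le\ell$ and $\kappa:=\max_{ij}|M_{ij}|+\max_i\sum_jM_{ij}^2\le1/8$. Let $FF^T$ be the part of $M$ with eigenvalues above $1/2$. Then Theorem 2 applies, with*
$$k\le4\|M\|_F^2,\qquad \varepsilon\le C\kappa\|M\|_F^2. \tag{21}$$

The bound on $k$ is immediate. Since $FF^T\preceq2M^2$, all entries of $FF^T$ are at most $2\kappa$ in magnitude. Hence $-\ell\preceq A\preceq3/4$ and $|A_{ij}|\le3\kappa$, and we take $L=\ell+1$. The row norms $r_i$ of $A$ do not exceed those of $M$, because $(M-FF^T)^2\preceq M^2$.

For $i\ne j$, the identity $S=B+BPS$ reads
$$(1-LP_{ii})S_{ij}=A_{ij}+(APS)_{ij},\qquad 1-LP_{ii}\ge\frac1{1+L}.$$
It shows that the rows of $S^\circ$ have norms at most $Cr_i$. Inserting this back gives $|S_{ij}|\le C(|A_{ij}|+r_ir_j)\le C\kappa$. Both bounds pass to $S'=S+SPS$ when $S$ is split into its diagonal and off-diagonal parts. Every sum in (14) is then at most $C\kappa\sum_ir_i^2$. ∎

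If $|M_{ij}|\le\ell/N$, at most $4\ell^2$ modes are needed for all large $N$. The error in the total $\ln Z$ is $O(1/N)$, and every $1+\Lambda_a$ has relative error $O(N^{-1/2})$. Since $\ell$ is arbitrary, this covers ordered phases, competing orders and critical points. If each spin has at most $D$ bonds, of strength at most $\ell/D$, the error for large $D$ is $O(N/D^2)$. The general mean-field bound [9] is $O(N/\sqrt D)$ in this case.

We next turn to random couplings of order $N^{-1/2}$, for which $\kappa$ does not vanish and $\|M\|_F^2$ is extensive. Let $A_0$ be a random symmetric matrix with zero diagonal and the following properties:

1. Its law is invariant under the gauge transformations $(A_0)_{ij}\to\sigma_i\sigma_j(A_0)_{ij}$, $\sigma_i=\pm1$.
2. Every function $\varphi(A_0)$ that is 1-Lipschitz in the Frobenius norm obeys $\Pr(|\varphi-\mathbb E\varphi|\ge t)\le2e^{-c_0Nt^2}$.
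3. The event $\Omega_0=\{-L_0\preceq A_0\preceq1-3\eta\}$ has probability tending to one.

The SK matrix, with independent Gaussian entries of variance $\beta^2/N$, has these properties for $\beta<1/2$ and small enough $\eta$. This follows from Gaussian concentration and $\|A_0\|\to2\beta$ [17]. In the units of Ref. [8], $\beta=2\sqrt N/T$, and $\beta<1/2$ is the whole range above the mean-field instability temperature.

Another example is $A_0=(O\hat\lambda O^T)^\circ$, where $O$ is Haar distributed and the eigenvalues $\lambda_i$ are bounded, sum to zero and stay below a constant smaller than one. Concentration on $SO(N)$ [17] gives property 2. It also shows that the erased diagonal tends to zero uniformly, which gives property 3.

**Theorem 4.** *Let $A_0$ have properties 1–3, and fix $\ell$. With probability tending to one, the following holds for all symmetric zero-diagonal $\Delta_0$ with $\|\Delta_0\|_F\le\ell$. The rule (11), applied to $M=A_0+\Delta_0$, gives $k\le\ell^2/4\eta^2$ and $\varepsilon\le C$. In particular,*
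$$\sup_y|\ln Z(M,y)-\ln\tilde Z|\le C. \tag{22}$$

The bound on $k$ is (12), which also gives $\|A-A_0\|_F\le\ell+\ell^2/4\eta$. Take $L=1+L_0+\ell+\ell^2/4\eta$. By (20), it suffices to show that $\varepsilon(A_0)\le C$.

We use property 2 in a conditional form. Let $\Pr(\Omega)\ge1/2$, and let $\varphi$ be $\lambda$-Lipschitz on $\Omega$. Extend $\varphi$ to all matrices with the same constant. Its mean and its conditional mean differ by at most $C\lambda/\sqrt N$, so
$$\Pr\Big(\Omega\cap\big\{|\varphi-\mathbb E[\varphi\mid\Omega]|\ge\lambda(t+C/\sqrt N)\big\}\Big)\le2e^{-c_0Nt^2}. \tag{23}$$

Put $\bar B=(A_0+L)/(1+L)$. A word of length $n\ge0$ is a product $U=\bar B\hat\sigma^{(1)}\bar B\cdots\hat\sigma^{(n)}\bar B$ with fixed sign vectors $\sigma^{(1)},\dots,\sigma^{(n)}$. There are $2^{nN}$ such words. On $\Omega_0$, each is Lipschitz in the Frobenius norm with constant $\omega_n=(n+1)q^n$.

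A gauge transformation multiplies $U_{ij}$ by $\sigma_i\sigma_j$ and preserves $\Omega_0$. Hence $\mathbb E[U_{ij}\mid\Omega_0]=0$ for $i\ne j$, and (23) gives $\mathbb E[U_{ij}^4\mid\Omega_0]\le C\omega_n^4/N^2$. The seminorm $\|U\|_4=(\sum_{i\ne j}U_{ij}^4)^{1/4}$ thus has conditional mean at most $C\omega_n$, and it is $\omega_n$-Lipschitz. Apply (23) with $t^2=3(n+1)/c_0$ and sum over all words of all lengths. We find that
$$\|U\|_4\le C\omega_n\sqrt{n+1}\quad\text{for all words} \tag{24}$$
on a gauge-invariant event $\Omega_1\subset\Omega_0$ with $\Pr(\Omega_0\setminus\Omega_1)\le Ce^{-N}$.

Now take three words of lengths $n_1,n_2,n_3$ with sum $n$, and a sign vector $z$. Define
$$\tau=\sum_{i\ne j}z_iz_jU_{ij}U'_{ij}U''_{ij}.$$
A gauge transformation again multiplies each term by $\sigma_i\sigma_j$, so $\mathbb E[\tau\mid\Omega_1]=0$. By (24) and Hölder's inequality with exponents $2,4,4$, the function $\tau$ is Lipschitz on $\Omega_1$ with constant $C(n+1)\omega_{n_1}\omega_{n_2}\omega_{n_3}$. There are at most $(n+1)^22^{(n+1)N}$ choices for each $n$. The same value of $t$ therefore gives
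$$|\tau|\le C(n+1)^{3/2}\omega_{n_1}\omega_{n_2}\omega_{n_3} \tag{25}$$
for all choices, outside a further event of probability at most $Ce^{-N}$.

The left sides of (24) and (25) are convex in each entry of each sign vector separately. Both bounds thus extend to entries in $[-1,1]$. Setting every diagonal factor equal to $(1+L)P$, we have $S=(1+L)\sum_nU_n$ and $S'=(1+L)\sum_n(n+1)U_n$, where $U_n$ has length $n$. Since $q<1$, the bounds (24) and (25) are summable over the lengths, and $\varepsilon(A_0)\le C$. ∎

The matrix $\Delta_0$ and the field may depend on the disorder. For example, $\Delta_0$ may be a ferromagnetic or finite-pattern Hopfield interaction of any fixed strength, which can drive the system through a transition. By (16), every $1+\Lambda_a$ is then reproduced within a constant factor. For $\Delta_0=0$ no modes are needed, and (15) with the Hoffman–Wielandt inequality gives $\sum_{a=1}^N(\Lambda_a-\tilde\Lambda_a)^2\le C$ in every field.

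Finally, we show that the variational scheme cannot reach the accuracy (22). Its trial distributions have the form $\nu(s)\propto\exp(\frac12|F^Ts|^2+g\cdot s)$. Reference [8] takes $g=y$, but we allow any $g$. The resulting Gibbs–Bogoliubov–Feynman estimate of $\ln Z$ is
$$\Phi_\nu=\big\langle\tfrac12s^TMs+y\cdot s\big\rangle_\nu+\mathcal H(\nu),$$
where $\mathcal H$ is the entropy. Let $\Phi_{\rm mf}$ be the maximum of this expression over product distributions.

**Theorem 5.** *For all $M$ and $y$, and every trial distribution with $1\le k\le N$ modes,*
$$\Phi_\nu\le\Phi_{\rm mf}+k\ln(eN/k). \tag{26}$$
*If $\|M\|\le\ell$, $|y|^2\le\ell^2N$ and $\|M\|_F^2\ge aN$ with $a>0$, then $\ln Z-\Phi_{\rm mf}\ge cN$. Hence there is $c'=c'(a,\ell)>0$ such that $\ln Z-\Phi_\nu\ge cN/2$ whenever $k\le c'N$.*

We follow the idea, used in Ref. [9], of counting the entropy lost in a decomposition into simple measures. Given the Hubbard–Stratonovich field $x$, the distribution $\nu$ is a product. Therefore $\Phi_\nu\le\Phi_{\rm mf}+I(s;x)$, where $I$ is the mutual information.

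The spins can be generated as $s_i=\operatorname{sign}(g_i+(Fx)_i-\zeta_i)$, with independent logistic variables $\zeta_i$ that are also independent of $x$. Thus $I(s;x)\le I(s;x\mid\zeta)\le\mathcal H(s\mid\zeta)$. For fixed $\zeta$, the configuration $s$ labels a cell cut out by at most $N$ hyperplanes in $\mathbb R^k$. There are at most $\sum_{j\le k}\binom Nj\le(eN/k)^k$ cells, which proves (26).

Let $\nu_0$ be the optimal product distribution. Its means satisfy $\operatorname{artanh}m=Mm+y$, and so
$$\ln Z-\Phi_{\rm mf}=\ln\big\langle e^{\frac12(s-m)^TM(s-m)}\big\rangle_{\nu_0}. \tag{27}$$
Since $|\operatorname{artanh}m|^2\le4\ell^2N$, at most $aN/4\ell^2$ sites have $|\operatorname{artanh}m_i|>4\ell^2/\sqrt a$. Their rows and columns contribute at most $aN/2$ to $\|M\|_F^2$. All other sites have $v_i\ge v_0:=\cosh^{-2}(4\ell^2/\sqrt a)$. Averaging over random partitions shows that these sites can be split into sets $V_1,V_2$ with $\sum_{j\in V_2}r_j^2\ge aN/8$, where now $r_j^2=\sum_{i\in V_1}M_{ij}^2\le\ell^2$.

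For $j\in V_2$, put $\phi_j=\sum_{i\in V_1}M_{ji}(s_i-m_i)$. Under $\nu_0$ we have $\langle\phi_j^2\rangle\ge v_0r_j^2$ and $\langle\phi_j^4\rangle\le7r_j^4$. Hölder's inequality gives $\langle|\phi_j|\rangle\ge cr_j$, and hence $\sum_j\langle|\phi_j|\rangle\ge cN$.

Let $\psi_j=\operatorname{sign}\phi_j-\langle\operatorname{sign}\phi_j\rangle$ and $0<\theta\le v_0/4$. Draw the spins outside $V_2$ from $\nu_0$. Given them, draw the spins in $V_2$ independently with means $m_j+\theta\psi_j$. Bounding relative entropy by the chi-square divergence at each site shows that this distribution has relative entropy at most $\theta^2N/v_0$ with respect to $\nu_0$. Its mean of the exponent in (27) is at least $\theta\sum_j\langle|\phi_j|\rangle-\ell\theta^2N/2$. By the Gibbs variational principle, (27) is at least $(c\theta-C\theta^2)N$. A small fixed $\theta$ completes the proof. ∎

SK couplings with an added $\Delta_0$ of bounded Frobenius norm satisfy these assumptions with probability tending to one, at every fixed $\beta>0$ and in any field of bounded mean square. For $\beta<1/2$, Theorems 4 and 5 thus apply to the same matrices. With a fixed number of modes, the reaction field reduces the error in $\ln Z$ from order $N$ to order one.

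## IV. Conclusions and Outlook

We have shown that the variational FLF scheme needs a number of modes proportional to $N$ to reproduce the free energy for Gaussian random couplings. This is consistent with the loss of accuracy at larger sizes reported in Ref. [8]. Once the stable modes are described by a reaction field, only the unstable ones have to fluctuate. A fixed number of modes then gives the total free energy with error $O(1/N)$ for arbitrary couplings of order $1/N$, and with error $O(1)$ on a stable random background, uniformly in the external field.

The results have limits. The constants are not optimized and diverge as $b\to1$, so we make no numerical claim for a cluster of 32 spins. For random couplings the error is shown to be bounded, not to vanish, and discrete coupling distributions are not covered by Theorem 4. Since $A\succeq M-FF^T$, the number of modes is at least the number of eigenvalues of $M$ above $b$. It therefore becomes extensive for the SK model at $\beta>1/2$. Going further will require control of the source in (17) on typical fields rather than on all fields, for which the methods of Ref. [14] may be useful.
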